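# Kähler differentials of simple extensions of valued fields, in any rank and with any number of plateaus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ordinary and logarithmic Kähler differentials of the valuation rings of an arbitrary simple algebraic extension of valued fields. We determine the kernel of the Novacoski–Spivakovsky map $\Omega\to I_\alpha/I_\beta$, and for separable extensions we answer their question of when this map is an isomorphism. We also give necessary and sufficient conditions for vanishing and for finite generation. Finally, we show that $\Omega$ need not be a direct sum of modules of the form $I/J$.

## 1. Introduction

Let $(L|K,v)$ be a finite extension of valued fields, of degree $n\ge2$. Write $O=\mathcal O_L$, with maximal ideal $\mathfrak m$, and put $\Gamma=vL$, $e=(\Gamma:vK)$ and $\Omega=\Omega_{O/\mathcal O_K}$.

### Previous results

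- For Artin–Schreier and Kummer extensions of prime degree, $\Omega$ is computed in [CKR] and [CK]; see also [T]. Cutkosky and Kuhlmann [CK] characterize $\Omega=0$ for finite Galois extensions.
- For $L=K(\eta)$ and $e=1$, Novacoski and Spivakovsky [NS1] define a surjection $\Psi:\Omega\to I_\alpha/I_\beta$. Their main theorem says that $\Psi$ is an isomorphism for pure extensions. They ask when it is one in general [NS1, §4].
- In [NS2] they give generators and relations for $\Omega$ under three assumptions: $e=1$, each plateau of key polynomials has countable cofinality, and the key polynomials are "successively strongly monic". They show that an "invertibility hypothesis" at every level implies $\Omega=0$, and they prove partial converses.
- Maex [M] computes the ordinary and logarithmic cotangent complexes and differents from Mac Lane–Vaquié chains for real-valued valuations. He leaves higher rank as a question.

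We make none of these assumptions, and $K$ need not be henselian. The idea of adjoining one key polynomial at a time appears in [NS2] and [M]. Here it is carried out by an extension lemma for derivations (Lemma 3), which needs no presentation of the ring $O$.

### Notation

Let $L=K(\eta)$, let $g$ be the minimal polynomial of $\eta$, and put $\nu(f)=v(f(\eta))$. Extend $v$ to $\overline K$. For nonconstant $f\in K[x]$, let $\delta(f)$ be the maximum of $v(\eta-\theta)$ over the roots $\theta$ of $f$. A monic nonconstant $Q$ is a *key polynomial* if $\delta(f)<\delta(Q)$ whenever $0<\deg f<\deg Q$.

Let $1=m_0<\dots<m_{r-1}$ be the degrees less than $n$ of key polynomials. The *plateau* $\mathcal P_j$, for $0\le j<r$, is the set of key polynomials of degree $m_j$. It is a *limit plateau* if $\nu(\mathcal P_j)$ has no maximum. Put $m_r=n$ and $\mathcal P_r=\{g\}$. Pure extensions have $r=1$.

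If $f=\sum f_iQ^i$ is the $Q$-expansion of $f$, so that $\deg f_i<\deg Q$, put
$$\nu_Q(f)=\min_i\nu(f_iQ^i),\qquad \partial_Qf=\sum_i if_iQ^{i-1}.$$
Define the following $O$-submodules of $L$:
$$E_Q=\{c: vc+\nu(Q)\ge0\},\qquad E_j=\bigcup_{Q\in\mathcal P_j}E_Q,\qquad A_j=\sum_{i\le j}\ \sum_{Q\in\mathcal P_i}\frac{Q'(\eta)}{Q(\eta)}\,O,$$
$$D_0=0,\qquad D_{j+1}=\{c: vc+\nu_Q(F)\ge0\text{ for some }Q\in\mathcal P_j\}.$$
Here $0\le j<r$, and $F$ is any element of $\mathcal P_{j+1}$. The modules of [NS1] are
$$I_\alpha=A_{r-1},\qquad I_\beta=g'(\eta)D_r.$$
As in the construction in [NS1, §2], $g$ is the only key polynomial of degree $n$ that is used.

**Definition.** Let $F\in\mathcal P_{j+1}$. The plateau $\mathcal P_j$ is *smooth* if for every $Q\in\mathcal P_j$ there is $R\in\mathcal P_j$ with
$$\nu(Q)+\nu(\partial_RF)\le\nu_R(F).$$

This does not depend on $F$ (Lemma 4). It plays the role of the condition $p\nmid B$ of [NS1] and of the invertibility hypothesis of [NS2].

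A *log derivation* of $L$ into an $O$-module $N$ is a homomorphism $\lambda:L^\times\to N$ such that $a\mapsto a\lambda(a)$, with $0\mapsto0$, is additive on $O$. Log derivations of $K$ are defined in the same way, using $\mathcal O_K$.

Given a log derivation $\lambda_0$ of $K$ into an $O$-module $N_0$, let $\Lambda(N_0)$ be the universal $O$-module with a map from $N_0$ and a log derivation of $L$ extending $\lambda_0$. Thus $\Omega^{\log}:=\Lambda(0)$ is the usual module of relative logarithmic differentials.

For $G=vK$ or $G=\Gamma$, put
$$C(G)=(O\otimes_{\mathbb Z}G)/R(G),\qquad R(G)=\langle a\otimes\gamma:\ a\in O,\ \gamma\in G,\ 0\le\gamma\le va\rangle .$$
The module $C(vK)$ carries the log derivation $a\mapsto1\otimes va$ of $K$. Let $\rho:C(vK)\to C(\Gamma)$ be the natural map.

### New results

**Theorem A (structure).**

(1) There is a chain of $O$-modules $N_0=M_{-1}\subset M_0\subset\dots\subset M_{r-1}$ with
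$$M_j/M_{j-1}\cong E_j/D_j,\qquad \Lambda(N_0)\cong M_{r-1}/D_r\,dg .$$
The module $M_j$ contains an element $c\,df$ whenever $c\in L$, $f\in K[x]$ and $vc+\nu_Q(f)\ge0$ for some $Q\in\mathcal P_j$. These data are given by the following recursion.

In $M_{-1}$, put $c\,df=(cf)\lambda_0(f)$ for $f\in K$ with $cf\in O$. The module $M_j$ is the quotient of $M_{j-1}\oplus\bigoplus_{Q\in\mathcal P_j}E_Q\mathbf e_Q$ by the relations
$$c\,\mathbf e_Q=c\,dQ\quad(j>0,\ c\in D_j),\qquad c\,\mathbf e_Q=c\,\mathbf e_R+c\,d(Q-R)\quad(\nu Q\le\nu R,\ c\in E_Q),$$
where the $d$-terms are taken in $M_{j-1}$. In $M_j$ one has
$$c\,df=\sum_i\bigl(cQ(\eta)^i\bigr)df_i+\bigl(c\,\partial_Qf(\eta)\bigr)\mathbf e_Q\qquad\text{if } vc+\nu_Q(f)\ge0. \tag{1}$$

(2) $\Omega$ is the kernel of the map $\Lambda(C(vK))\to C(\Gamma)$ given by $\lambda(a)\mapsto 1\otimes va$. If $e=1$, then $\Omega=\Omega^{\log}$. If $L|K$ is separable, there is an exact sequence
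$$0\to\ker\rho\to\Omega\to\Omega^{\log}\to\operatorname{coker}\rho\to0. \tag{2}$$

Since $N_0$ is arbitrary, the theorem can be iterated along a tower of simple extensions. In Theorems B and C we take $N_0=0$. When $e=1$, they are statements about $\Omega$ itself.

**Theorem B (the map $\Psi$).** The rule $c\,df\mapsto cf'(\eta)$ defines a surjection $\Psi:\Omega^{\log}\to I_\alpha/I_\beta$. Let $T$ be the torsion submodule of $M_{r-1}$.

(1) $T$ has a filtration $0=T_0\subset\dots\subset T_{r-1}=T$ with $T_j/T_{j-1}\cong H_j/D_j$, where
$$H_j=\bigcup_{Q\in\mathcal P_j}\{c\in E_Q: cQ'(\eta)\in A_{j-1}\}.$$

(2) If $L|K$ is separable, then $\ker\Psi\cong T$. In this case **$\Psi$ is an isomorphism if and only if $\mathcal P_0,\dots,\mathcal P_{r-2}$ are smooth.**

(3) If $L|K$ is inseparable, then $\ker\Psi=T/D_r\,dg$, and this is the torsion submodule of $\Omega^{\log}$.

(4) $\Omega^{\log}=0$ if and only if all of $\mathcal P_0,\dots,\mathcal P_{r-1}$ are smooth.

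The main theorem of [NS1] is the case $r=e=1$. In the inseparable case we identify the kernel, but we do not give a plateau-by-plateau test for its vanishing. The test in (2) fails there (Example 7).

Fix $Q_j\in\mathcal P_j$, of maximal value when possible, and put $Q_r=g$. If $\mathcal P_j$ is not a limit plateau, put $\kappa_j=\nu_{Q_j}(Q_{j+1})-\nu(Q_j)$. If it is a smooth limit plateau, then $\nu(\partial_QQ_{j+1})$ is constant for large $Q\in\mathcal P_j$ (Lemma 8), and $\kappa_j$ denotes this constant.

**Theorem C (finiteness).** The following are equivalent:

- $\Omega^{\log}$ is finitely generated;
- $\Omega^{\log}$ is finitely presented;
- every limit plateau is smooth.

In that case $\Omega^{\log}\cong\bigoplus_{i=1}^rO/a_iO$ for some $a_i\in O$. If moreover $L|K$ is separable, then $\sum va_i=\nu(g')-\sum_j\kappa_j$.

For formulas of this kind in rank one, see [Na] and [M].

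**Theorem D (vanishing).** Let $L|K$ be any finite extension. Then $\Omega=0$ if and only if $L|K$ is separable and the following conditions hold.

- **(G1)** If $\Delta\subset\Gamma$ is a convex subgroup and $\Gamma/\Delta$ has a least positive element, then this element lies in the image of $vK$.
- **(G2)** If $p=\operatorname{char}Kv>0$, every positive $\gamma\in\Gamma\setminus vK$ with $p\gamma\in vK$ satisfies $\gamma>k\,v(p)$ for all $k\geq1$.
- **(P)** For one (equivalently, every) primitive element, all limit plateaus are smooth and $\nu(g')-\sum_j\kappa_j=v(e\cdot1_K)$.

**Theorem E (no splitting).** For every prime $p$ and every $N\ge1$ there is a Galois extension with group $(\mathbb Z/p)^{N+1}$ and $e=1$ for which $\Omega$ is indecomposable and has no filtration with fewer than $N+1$ uniserial factors.

A module is *uniserial* if its submodules are totally ordered. Every subquotient $I/J$ of $L$ is uniserial. We often use that, in such a module, the sum or intersection of two submodules is one of the two.

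## 2. Key polynomials

The following facts are standard (see [NS0], [No]). We include a proof.

**Lemma 1.** Let $Q,R$ be key polynomials of degree less than $n$.

(a) $\nu_Q$ is a valuation and $\nu_Q\le\nu$. If $\delta(Q)\le\delta(R)$, then $\nu_Q\le\nu_R$. For nonconstant $f$, we have $\nu_Q(f)=\nu(f)$ if and only if $\delta(f)\le\delta(Q)$.

(b) On a plateau, $\delta$ and $\nu$ define the same total preorder. The phrase "for large $Q$" refers to this preorder.

(c) If $\deg f<m_{j+1}$, then $\nu_Q(f)=\nu(f)$ for large $Q\in\mathcal P_j$.

(d) $D_{j+1}$ does not depend on $F\in\mathcal P_{j+1}$. For $j<r$ and $F\in\mathcal P_j$ we have $D_j\subset\mathfrak mE_F\subsetneq E_F$.

*Proof.* (a) For $\delta\in v\overline K$, consider the Gauss valuation
$$w_\delta\Bigl(\sum a_k(x-\eta)^k\Bigr)=\min_k(va_k+k\delta).$$
For $f=a\prod(x-\theta_k)$ we have $w_\delta(f)=va+\sum\min(\delta,v(\eta-\theta_k))$. So it suffices to prove $\nu_Q=w_\delta$ on $K[x]$ for $\delta=\delta(Q)$.

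Let $s(f)$ be the largest index attaining the minimum in $w_\delta(f)$. It is additive on products, so it counts the roots $\theta$ with $v(\eta-\theta)\ge\delta$. Hence $s(Q)>0$, while $s(f_i)=0$ for every nonzero coefficient of a $Q$-expansion. The nonzero terms $f_iQ^i$ therefore have distinct $s$, and those of least value cannot cancel. Thus $w_\delta(f)=\min w_\delta(f_iQ^i)=\nu_Q(f)$.

(b) If $\delta(Q)\le\delta(R)$, then $\nu Q=\nu_R(Q)=\min(\nu R,\nu(Q-R))$, so $\nu Q\le \nu R$. If $\delta(Q)<\delta(R)$, then moreover $\nu R>\nu_Q(R)=\min(\nu Q,\nu(Q-R))=\nu Q$.

(c) Let $f$ be nonconstant. A monic $Q$ of least degree with $\delta(Q)\ge\delta(f)$ is a key polynomial of degree at most $\deg f$, hence at most $m_j$. Apply (a).

(d) If $Q\in\mathcal P_j$ and $F\in\mathcal P_{j+1}$, then $\nu_Q(F)<\nu(F)$ by (a). This gives the second assertion. Let $F,F_1\in\mathcal P_{j+1}$ with $\nu F\le\nu F_1$. For large $Q$,
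$$\nu_Q(F-F_1)=\nu(F-F_1)\ge\nu F>\nu_Q(F).$$
Hence $\nu_Q(F)=\nu_Q(F_1)$, which gives the first assertion. ∎

## 3. Proof of Theorem A(1)

Let $\Sigma_{-1}=\{(c,f)\in L\times K: cf\in O\}$, and put
$$\Sigma_Q=\{(c,f)\in L\times K[x]: vc+\nu_Q(f)\ge0\},\qquad \Sigma_j=\bigcup_{Q\in\mathcal P_j}\Sigma_Q.$$
We allow $Q=g$, for which $\nu_g=\nu$ and $E_g=L$. By Lemma 1, these sets form a chain.

Let $\Sigma$ be one of these sets. A *derivation on $\Sigma$* is a map $(c,f)\mapsto[c,f]$ to an $O$-module such that:

- **(D1)** $[c,f]$ is $O$-linear in $c$;
- **(D2)** $[c,f+h]=[c,f]+[c,h]$ if $(c,f),(c,h)\in\Sigma$;
- **(D3)** $[c,fh]=[ch(\eta),f]+[cf(\eta),h]$ if $(c,fh)\in\Sigma$.

For $\Sigma_{-1}$, we take $f,h\in K$. The pairs on the right of (D3) lie in $\Sigma$, because $\nu_Q$ is a valuation and $\nu_Q\le\nu$.

**Lemma 2.** The formula $[c,f]=(cf(\eta))\lambda(f(\eta))$, read as $0$ when $f(\eta)=0$, gives a bijection between log derivations of $L$ and derivations on $\Sigma_g$ with $[c,g]=0$ for all $c\in L$. The same formula turns a log derivation of $K$ into a derivation on $\Sigma_{-1}$.

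*Proof.* Given $\lambda$, (D1) and (D3) are clear. For (D2), put $a=f(\eta)$ and $b=h(\eta)$. We may assume that $a,b\neq0$ and that $u=b/a$ has value $\geq 0$. Write $\partial y=y\lambda(y)$, so that $\partial(1+u)=\partial u$. Then
$$[c,f+h]=ca(1+u)\lambda(a)+ca\,\partial(1+u)=ca\,\lambda(a)+cb\,\lambda(b).$$

Conversely, if $[c,g]=0$ for all $c$, then $[c,gh]=0$ by (D3). So $[c,f]$ depends only on $c$ and $f(\eta)$. The inverse construction is $\lambda(f(\eta))=[f(\eta)^{-1},f]$. ∎

**Lemma 3 (extension lemma).** Let $0\le j\le r$ and $F\in\mathcal P_j$. Let $[\ ,\ ]$ be a derivation on $\Sigma_{j-1}$ with values in $N$. Let $\theta:E_F\to N$ be $O$-linear, and if $j>0$ assume that $\theta(c)=[c,F]$ for $c\in D_j$. Then $[\ ,\ ]$ extends uniquely to a derivation $[\ ,\ ]'$ on $\Sigma_F$ with $[c,F]'=\theta(c)$.

*Proof.* Put $q=F(\eta)$, with $q^0=1$ even if $q=0$. Whenever $(cq^i,h)\in\Sigma_{j-1}$, define
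$$\Theta_i(c,h)=[cq^i,h]+\theta\bigl(icq^{i-1}h(\eta)\bigr).$$
The second term is omitted for $i=0$. Its argument lies in $E_F$ because $cq^ih(\eta)\in O$.

Let $(c,f)\in\Sigma_F$, with $F$-expansion $f=\sum f_iF^i$. Then $v(cq^i)+\nu(f_i)\ge0$, so $(cq^i,f_i)\in\Sigma_{j-1}$ by Lemma 1(c). The axioms force
$$[c,f]'=\sum_i\Theta_i(c,f_i).$$
This proves uniqueness. Take the formula as the definition. It satisfies (D1), (D2) and $[c,F]'=\theta(c)$.

*Claim. If $(cq^i,h)\in\Sigma_{j-1}$, with $h$ of any degree, then $[c,hF^i]'=\Theta_i(c,h)$.*

For $j=0$, $h$ is constant and there is nothing to prove. Let $j>0$ and let $h=\sum h_kF^k$ be the $F$-expansion. Choose $Q\in\mathcal P_{j-1}$ so large that $(cq^i,h)\in\Sigma_Q$ and $\nu_Q(h_k)=\nu(h_k)$ for all $k$. Then
$$\nu_Q(h_0)=\nu(h_0)\ge\nu_F(h)\ge\nu_Q(h),$$
so also $\nu_Q(h-h_0)\ge\nu_Q(h)$. Repeating the argument with $(h-h_0)/F$ gives $\nu_Q(h_kF^k)\ge\nu_Q(h)$ for every $k$.

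We may therefore apply (D2) and (D3) in $\Sigma_{j-1}$ term by term. Using the hypothesis on $\theta$, we get
$$[cq^i,h]=\sum_k\Bigl([cq^{i+k},h_k]+\theta\bigl(kcq^{i+k-1}h_k(\eta)\bigr)\Bigr).$$
Add to this the identity $\theta(icq^{i-1}h(\eta))=\sum_k\theta(icq^{i+k-1}h_k(\eta))$. The result is
$$\Theta_i(c,h)=\sum_k\Theta_{i+k}(c,h_k)=[c,hF^i]',$$
which proves the claim.

The case $i=0$ of the claim shows that $[\ ,\ ]'$ extends $[\ ,\ ]$.

It remains to check (D3). Since $\nu_F(fh)=\nu_F(f)+\nu_F(h)$, both sides of (D3) can be expanded over the terms of the $F$-expansions of $f$ and $h$. So assume $f=aF^i$ and $h=bF^k$ with $\deg a,\deg b<m_j$. Lemma 1(c), applied to $a$ and $b$, gives $(cq^{i+k},ab)\in\Sigma_{j-1}$. By the claim and (D3) in $\Sigma_{j-1}$,
$$[c,fh]'=\Theta_{i+k}(c,ab)=\Theta_i(cq^kb(\eta),a)+\Theta_k(cq^ia(\eta),b).$$
The right side is $[ch(\eta),f]'+[cf(\eta),h]'$. ∎

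Let $M_Q$ and $M_j$ be the universal modules with a map from $N_0$ and a derivation $(c,f)\mapsto c\,df$, on $\Sigma_Q$ and $\Sigma_j$ respectively, extending the derivation defined by $\lambda_0$. They exist by generators and relations. We have $M_{-1}=N_0$ and $M_j=\varinjlim_{Q\in\mathcal P_j}M_Q$.

Lemma 3 says that, for $F\in\mathcal P_j$,
$$M_F=(M_{j-1}\oplus E_F)\big/\{(c\,dF,-c):c\in D_j\}. \tag{3}$$
Hence $M_{j-1}$ injects into $M_F$, with quotient $E_F/D_j$.

Let $Q,R\in\mathcal P_j$ with $\nu Q\le\nu R$. The map $M_Q\to M_R$ sends $c\,dQ$ to $c\,dR+c\,d(Q-R)$, and the last term lies in $M_{j-1}$. So this map induces the inclusion $E_Q/D_j\subset E_R/D_j$, and it is injective.

Passing to the limit gives the stated presentation of $M_j$ and the isomorphism $M_j/M_{j-1}\cong E_j/D_j$. Formula (1) is the definition of $[\ ,\ ]'$. Finally, Lemma 2 and (3) with $F=g$ give
$$\Lambda(N_0)=M_g/L\,dg=M_{r-1}/D_r\,dg .\qquad ∎$$

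We shall use the map
$$\psi:M_{r-1}\to L,\qquad \psi(c\,df)=cf'(\eta),\qquad\psi(N_0)=0.$$
It exists because $(c,f)\mapsto cf'(\eta)$ is a derivation vanishing on $\Sigma_{-1}$.

## 4. Proof of Theorem A(2)

The comparison with logarithmic differentials follows an idea of [GR, Chapter 6].

The module $C(vK)$ is universal for homomorphisms $\lambda$ on $K^\times$ with $a\lambda(a)=0$ for all $a\in\mathcal O_K$. Hence $\widetilde\Omega:=\Lambda(C(vK))$ is universal for log derivations of $L$ with this property.

For a monoid $S$ with $O^\times\subset S\subset O\setminus\{0\}$, put
$$\Omega_S=\bigl(\Omega\oplus(O\otimes S^{\rm gp})\bigr)\big/\langle da-a\otimes a:\ a\in S\rangle .$$
By the universal property, $\widetilde\Omega=\Omega_{O\setminus\{0\}}$, and the cokernel of $\Omega\to\widetilde\Omega$ is $C(\Gamma)$.

To see that $\Omega\to\widetilde\Omega$ is injective, we use the following known fact ([E]; [GR, Theorem 6.1.30]). Finitely many nonnegative elements of a totally ordered abelian group always lie in a monoid generated by finitely many $\mathbb Z$-independent positive elements.

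Thus $O\setminus\{0\}$ is the directed union of monoids $S=O^\times t_1^{\mathbb N}\cdots t_k^{\mathbb N}$ with $vt_1,\dots,vt_k$ independent. By the Leibniz rule, it suffices to impose the defining relations on generators of $S$. Hence
$$\Omega_S=(\Omega\oplus O^k)/\langle dt_i-t_i\mathbf e_i\rangle .$$
Since the $t_i$ are not zero divisors, $\Omega$ injects into $\Omega_S$. It therefore injects into the direct limit $\widetilde\Omega$.

The map $\rho$ is the composite $C(vK)\xrightarrow{\iota}\widetilde\Omega\to C(\Gamma)$, and $\operatorname{coker}\iota=\Omega^{\log}$. The kernel–cokernel sequence of this composite is
$$0\to\ker\iota\to\ker\rho\to\Omega\to\Omega^{\log}\to\operatorname{coker}\rho\to0 .$$
If $e=1$, then $\rho$ is the identity, so $\Omega=\Omega^{\log}$. If $g'(\eta)\ne0$, then $\psi$ is injective on $D_r\,dg$ and zero on $N_0=C(vK)$. So $N_0\cap D_r\,dg=0$, that is, $\ker\iota=0$. ∎

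## 5. Proof of Theorem B

From now on $N_0=0$. For $F\in\mathcal P_{j+1}$, let
$$\sigma_j:D_{j+1}\to M_j/M_{j-1}=E_j/D_j$$
send $c$ to the class of $c\,dF$. By (1),
$$\sigma_j(c)=c\,\partial_RF(\eta)+D_j\qquad\text{whenever }R\in\mathcal P_j\text{ and } vc+\nu_R(F)\ge0. \tag{4}$$

**Lemma 4.** $\mathcal P_j$ is smooth if and only if $\sigma_j$ is surjective. This condition does not depend on $F$.

*Proof.* By (4), the image of $\sigma_j$ is $(S+D_j)/D_j$, where
$$S=\bigcup_{R\in\mathcal P_j}\{b\in L: vb\ge\nu(\partial_RF)-\nu_R(F)\}\subset E_j.$$
Since $D_j\ne E_j$, surjectivity means $S=E_j$. This is the definition of smoothness.

Let $F+h\in\mathcal P_{j+1}$ with $h\neq0$, and put $\omega=h(\eta)^{-1}dh\in M_j$. For $c\in D_{j+1}$, Lemma 1(d) gives $ch(\eta)\in\mathfrak m$, so $c\,dh\in\mathfrak m\omega$. The image of $\mathfrak m\omega$ is a proper submodule of the nonzero uniserial module $E_j/D_j$. So replacing $F$ by $F+h$ does not affect surjectivity. ∎

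Suppose $\mathcal P_j$ has a maximal element $R$. Then (4) can be computed with $R$ alone, and $\nu(\partial_RF)=\nu_R(\partial_RF)$ by Lemma 1(c). In this case smoothness says that the minimum defining $\nu_R(F)$ is attained at an exponent that is nonzero in $Kv$.

By (3), $M_j$ is generated by the elements $Q(\eta)^{-1}dQ$, where $Q$ runs over any cofinal subsets of $\mathcal P_0,\dots,\mathcal P_j$. Hence $\psi(M_j)=A_j$. It also follows that a complete sequence of key polynomials, as used in [NS1], gives the same $I_\alpha$. Since $\psi(D_r\,dg)=I_\beta$, the map $\psi$ induces the surjection $\Psi$.

Put $T_j=M_j\cap\ker\psi$. On $M_0=E_0$ the map $\psi$ is the inclusion into $L$, so $T_0=0$. The module $M_j/M_0$ is torsion because $D_i\ne0$ for $i\ge1$. Hence $T_j$ is the torsion submodule of $M_j$.

Since $M_{j-1}\to A_{j-1}$ is onto, the snake lemma gives, for $j\geq1$,
$$T_j/T_{j-1}\cong\ker\bigl(E_j/D_j\to A_j/A_{j-1}\bigr). \tag{5}$$
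For each $Q\in\mathcal P_j$, this map sends the class of $c\in E_Q$ to the class of $cQ'(\eta)$. This proves B(1).

Next, $\ker\Psi=(T+D_r\,dg)/D_r\,dg$. If $g'\neq0$, then $T\cap D_r\,dg=0$, so $\ker\Psi\cong T$. If $g'=0$, then $D_r\,dg\subset T$ and $I_\beta=0$. This proves B(3) and the first assertion of B(2).

**Proposition 5.** Let $0\le j<r$ and $F\in\mathcal P_{j+1}$. The following are equivalent:

(a) $\mathcal P_0,\dots,\mathcal P_j$ are smooth;

(b) $M_j=D_{j+1}\,dF$;

(c) $T_j=0$ and $F'(\eta)D_{j+1}=A_j$.

If $j<r-1$, they are also equivalent to

(d) $T_{j+1}=0$.

*Proof.* (c)⇒(b) is clear.

(b)⇒(c). Applying $\psi$ gives $F'(\eta)D_{j+1}=A_j\ne0$. So $F'(\eta)\neq0$, and $\psi$ is injective on $D_{j+1}\,dF=M_j$.

(c)⇔(d). Put $U=\{c\in L:cF'(\eta)\in A_j\}$. By (5), $H_{j+1}\cap E_F=U\cap E_F$. Submodules of $L$ are totally ordered and $D_{j+1}\subsetneq E_F$. Hence $H_{j+1}=D_{j+1}$ if and only if $U=D_{j+1}$. The latter is equivalent to $F'(\eta)D_{j+1}=A_j$; both conditions fail when $F'(\eta)=0$.

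(a)⇔(b). We use induction on $j$. For $j=0$ this is Lemma 4. Let $j>0$.

Assume (b). Then $\sigma_j$ is onto and $T_j=0$. The latter is condition (d) for $j-1$, so $\mathcal P_0,\dots,\mathcal P_{j-1}$ are smooth as well.

Assume (a). Then $T_j=0$ by induction, so $M_j\cong A_j$ is uniserial. By Lemma 4, $M_j=M_{j-1}+D_{j+1}\,dF$. Since $M_{j-1}\ne M_j$, (b) follows. ∎

Taking $j=r-2$ completes the proof of B(2); when $r=1$ we already have $T=0$. Taking $j=r-1$ proves B(4). ∎

**Example 6.** Let $K=\mathbb F_p(u)((t))$ and $g=(x^p-u)^p-t^px$. Put $y=(\eta^p-u)/t$, so that $y^p=\eta$. The residues of $\eta^iy^k$, for $0\le i,k<p$, are linearly independent over $\mathbb F_p(u)$. So $e=1$ and $r=2$, with maximal key polynomials $x$ and $x^p-u$. We find $I_\alpha=I_\beta=O$, whereas
$$\Omega\cong T=t^{-1}O/O.$$
Thus $\Psi$ can be zero while $\Omega\neq0$. As a check, $O=\mathcal O_K[y]$ and $y^{p^2}-ty-u=0$, which also gives $\Omega\cong O/tO$.

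**Example 7.** Over the same field, with $p$ odd, let $g=(x^p-u)^2-at^2$, where $a\in\mathbb F_p$ is not a square. Then $O=\mathcal O_K[\sqrt a][\eta]$ and $\Omega=O\,d\eta$ is free. So $\Psi$ is an isomorphism by B(3). However, $x^p-u\in\mathcal P_1$, so $r\geq2$ and $\mathcal P_0$ is not smooth. Separability is therefore needed in B(2).

## 6. Proof of Theorem C

Call a plateau *good* if it is smooth or is not a limit plateau. We use the fixed polynomials $Q_j$, and define $\sigma_j$ using $F=Q_{j+1}$.

**Lemma 8.** Suppose $\mathcal P_j$ is good. Then $\kappa_j\in\Gamma$ is well defined, $M_j=M_{Q_j}+D_{j+1}\,dF$, and
$$G_j:=\{c\in D_{j+1}:c\,dF\in M_{Q_j}\}=\{c\in L:vc\ge-\nu(Q_j)-\kappa_j\}.$$

*Proof.* If $Q_j$ is maximal, then $M_j=M_{Q_j}$ and $G_j=D_{j+1}=\{c:vc\ge-\nu_{Q_j}(F)\}$, as required.

Otherwise $\sigma_j$ is onto, which gives the formula for $M_j$. Choose $c_0$ with $\sigma_j(c_0)\ne0$. By (4), for large $Q$ the elements $c_0\,\partial_QF(\eta)$ represent the same nonzero class modulo $D_j$. They therefore have the same value, so $\kappa_j$ is well defined.

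By (4) again, $G_j$ is the intersection of $D_{j+1}$ with $\{c:vc+\kappa_j\ge-\nu (Q_j)\}$. Since $\sigma_j$ is onto and $E_{Q_j}\neq E_j$, we have $G_j\neq D_{j+1}$. So $G_j$ equals the second set. ∎

Put $X_j=M_{Q_j}$ for $j<r$, and $X_r=\Omega^{\log}$. Put $Y_j=E_{Q_j}\cong O$ for $j<r$, and $Y_r=0$. By (3) and Theorem A, $X_{j+1}$ is the quotient of $M_j\oplus Y_{j+1}$ by the image of $D_{j+1}$. If $\mathcal P_j$ is good, Lemma 8 therefore gives an exact sequence
$$O\cong G_j\longrightarrow X_j\oplus Y_{j+1}\longrightarrow X_{j+1}\longrightarrow0. \tag{6}$$

Suppose all plateaus are good. Starting from $X_0\cong O$, the sequences (6) present $X_r$ by $r$ generators and $r$ relations. Matrices over a valuation ring can be diagonalized, so $X_r\cong\bigoplus_{i=1}^rO/a_iO$.

Conversely, suppose $X_{j+1}$ is finitely generated. Then so is its quotient $\operatorname{coker}\sigma_j$. If $\mathcal P_j$ is a limit plateau, then $\mathfrak mE_j=E_j$, and Nakayama's lemma gives $\operatorname{coker}\sigma_j=0$. So $\mathcal P_j$ is good in all cases, and (6) shows that $X_j$ is finitely generated. By descending induction, finite generation of $X_r$ forces all plateaus to be good. This proves the equivalences.

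For a finitely presented torsion module $N\cong\bigoplus O/b_iO$, put $\ell(N)=\sum vb_i$. This is the value of a generator of the zeroth Fitting ideal, and it vanishes only for $N=0$. It is additive on short exact sequences of such modules, because the middle term has a block triangular square presentation matrix.

Assume that all plateaus are good and $g'\ne0$. For $j<r-1$, (6) gives $X_{j+1}/X_j\cong E_{Q_{j+1}}/G_j$. Summing the lengths,
$$\ell(X_{r-1}/X_0)=\nu(Q_{r-1})-\nu(Q_0)-\sum_{j<r-1}\kappa_j .$$
Let $c$ generate $G_{r-1}$ and put $\omega=c\,dg$. Then $X_r=X_{r-1}/O\omega$, and $\omega$ is not torsion. Choose $a\in O\setminus\{0\}$ with $a\omega\in X_0$. Since $\psi$ identifies $X_0$ with $E_{Q_0}$,
$$\ell(X_0/Oa\omega)=va+vc+\nu(g')+\nu(Q_0).$$
The sum of the last two displayed quantities is $\ell(X_{r-1}/Oa\omega)=\ell(X_r)+va$. Substituting $vc=-\nu(Q_{r-1})-\kappa_{r-1}$ gives $\ell(X_r)=\nu(g')-\sum_j\kappa_j$. ∎

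## 7. Proof of Theorem D

We use an elementary observation. In a totally ordered group, if $0\le\gamma\le k\epsilon$ for some $k\ge1$, then $\gamma$ is a sum of elements of $[0,\epsilon]$.

**Lemma 9.** The map $\rho$ is injective if and only if (G1) and (G2) hold. In that case $e\ne0$ in $K$, and $\operatorname{coker}\rho=O\otimes(\Gamma/vK)$.

*Proof.* *Suppose (G2) fails for $\gamma$.* Then $\rho(1\otimes p\gamma)=p\otimes\gamma$. This is zero, trivially in characteristic $p$ and by the observation otherwise. But $1\otimes p\gamma$ has nonzero image in the quotient $Lv\otimes vK$ of $C(vK)$, because $p\gamma\notin p\cdot vK$. So $\rho$ is not injective.

*Suppose (G1) fails for $\Delta$.* Denote images in $\Gamma/\Delta$ by bars. Let $\bar\gamma$ be the least positive element of $\Gamma/\Delta$. The least positive element of $\overline{vK}$ is then $\bar\epsilon=k\bar\gamma$, with $k\ge2$ and $\epsilon\in vK$. Take $a\in O$ with $va=\gamma$. By the observation, $\rho(a\otimes\epsilon)=0$.

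Let $\mathfrak b=\{b\in O:\overline{vb}\ge\bar\epsilon\}$. The map $O\otimes vK\to(O/\mathfrak b)\otimes\overline{vK}$ kills $R(vK)$. It does not kill $a\otimes\epsilon$, because $a\notin\mathfrak b$ and $\overline{vK}/\mathbb Z\bar\epsilon$ is torsion-free. So $\rho$ is not injective.

*Suppose (G1) and (G2) hold.* If $\operatorname{char}K=p>0$, then $v(p)=\infty$, and (G2) says that $p\nmid e$. So $e\neq0$ in $K$ in all cases. The kernel of $O\otimes vK\to O\otimes\Gamma$ is killed by $e$, and $O\otimes vK$ is a torsion-free $O$-module. Hence this map is injective. It remains to prove $R(\Gamma)=R(vK)$.

Let $\gamma\in\Gamma$ with $0<\gamma\le va$, and let $m$ be the order of $\gamma$ modulo $vK$. Let $\Delta$ be the largest convex subgroup not containing $\gamma$, and $\Delta'$ the smallest one containing it.

We have $v(m)\in\Delta$. This is clear if $m$ is a unit of $O$. Otherwise it follows from (G2) applied to $(m/p)\gamma$.

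Next we find $\epsilon\in vK$ with $\Delta<\epsilon\le\gamma-v(m)$. There are two cases.

- If the archimedean group $\Delta'/\Delta$ is dense, so is the finite-index image of $vK\cap\Delta'$. Choose $\epsilon$ with $0<\bar\epsilon<\bar\gamma$.
- If it is discrete, (G1) gives $\epsilon\in vK$ mapping to its least positive element. If $\tau=\epsilon-\gamma+v(m)$ is positive, then $\tau\in\Delta$, and we replace $\epsilon$ by $\epsilon-e\tau$.

By the observation, $m\gamma$ is a sum of elements of $vK\cap[0,\epsilon]$. Also $v(a/m)\ge\epsilon$. Hence $a\otimes\gamma=(a/m)\otimes m\gamma\in R(vK)$. ∎

*Proof of Theorem D.* Since $\Omega\otimes_OL=\Omega_{L/K}$, separability is necessary. Assume it. By (2), $\Omega=0$ if and only if $\rho$ is injective and the surjection $\Omega^{\log}\to\operatorname{coker}\rho$ is bijective.

By Lemma 9, injectivity of $\rho$ is equivalent to (G1) and (G2). When it holds, $\operatorname{coker}\rho$ is a finitely presented torsion module with $\ell=v(e)$.

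Valuation rings are coherent. So a surjection between finitely presented torsion modules has finitely presented kernel, and it is bijective exactly when the lengths agree. The remaining condition is therefore that $\Omega^{\log}$ be finitely presented with $\ell(\Omega^{\log})=v(e)$. By Theorem C, this is (P). ∎

**Remark.** Condition (G1) is needed for every convex subgroup, even for purely ramified extensions. The criterion for that case in the arXiv version of [NS1] tests only the convex subgroup determined by $v\eta$. For an example, take residue characteristic $5$, $vK=\mathbb Z[1/2]\times_{\rm lex}\mathbb Z$, and $\eta^6=a$ with $va=(2,3)$. Then (G1) fails only for $\Delta=0$. Here $O/\mathfrak m_KO\cong Kv[y]/(y^2)$, which shows directly that $\Omega\ne0$.

## 8. Proof of Theorem E

We first construct an inseparable extension of discrete valuation rings, in the manner of the classical examples of Schmidt and Nagata. We then lift it to a Galois extension.

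**Step 1: the discrete extension.** Let $k=\mathbb F_p$. Choose $y_1,z_1,\dots,y_N,z_N\in k[[t]]$ algebraically independent over $k(t)$. In $k(u)((t))$ put $w_0=u$ and $w_i=y_i+uz_i$ for $1\le i\le N$. Then $t,w_0,\dots,w_N,z_1,\dots,z_N$ are algebraically independent over $k$. Let
$$K_0=k(t,w_0^p,\dots,w_N^p)\subset L_0=k(t,w_0,\dots,w_N),$$
with $t$-adic valuation rings $V_0\subset V$.

We have $K_0=\bigoplus_{0\le i<p}L_0^pt^i$, and comparing values gives $V_0=\sum_{i<p} V^pt^i$. Hence
$$W:=\Omega_{V/V_0}=\Omega_{V/k[t]}.$$
The space $W\otimes_V L_0$ has basis $dw_0,\dots,dw_N$, and $W/tW=\Omega_{k(u)/k}$ has dimension one.

*$W$ is torsion-free.* For $i\geq 1$, write $w_i=b_{i,l}+t^lw_{i,l}$, where $b_{i,l}\in k(u)[t]$ is the truncation of $w_i$ below degree $l$. The polynomial rings
$$B_l=k(u)[t,w_{1,l},\dots,w_{N,l}]\subset V$$
increase with $l$. If $f\in B_0$ has order $m<l$, then $f\in k(u)[t]+t^lB_l$, so $f\in t^mB_l$. Therefore $V$ is the union of the localizations of $B_l$ at $B_l\cap tV$. Each of these has a free module of differentials over $k[t]$. So $W$ is a direct limit of free $V$-modules.

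*$W$ is indecomposable.* The derivation $\partial/\partial u$ induces a map $W\to k(u)[[t]]$. It sends $dw_0,\dots,dw_N$ to $1,z_1,\dots,z_N$, which are linearly independent over $L_0$. So the map is injective. If $W=W_1\oplus W_2$, then one summand satisfies $W_i=tW_i$, because $W/tW$ has dimension one. That summand embeds in $k(u)[[t]]$, so it is zero.

**Step 2: the Galois lift.** Let $K=K_0((s))$, with the rank two valuation ring $\mathcal O_K=V_0+sK_0[[s]]$. Let
$$L=K(\xi_0,\dots,\xi_N),\qquad \xi_i^p-s^{p-1}\xi_i=w_i^p.$$
The $s$-adic residue of $\xi_i$ is $w_i$, and $[L_0:K_0]=p^{N+1}$. Hence $[L:K]=p^{N+1}$. The $s$-adic valuation ring of $L$ is $\mathcal R=K_0[[s]][\xi_0,\dots,\xi_N]$, with uniformizer $s$ and residue field $L_0$.

The roots of the $i$-th equation are $\xi_i+\mathbb F_ps$, so $L|K$ is Galois with group $(\mathbb Z/p)^{N+1}$. Let $O\subset\mathcal R$ be the preimage of $V$. Then $e=1$.

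The prime $\mathfrak p=s\mathcal R$ of $O$ is generated by the prime $sK_0[[s]]$ of $\mathcal O_K$. By base change,
$$\Omega/\mathfrak p\Omega=W .$$
We have $s^{p-1}d\xi_i=0$ and $sO\subset\mathcal O_K[\xi_0,\dots,\xi_N]$. Hence $s^p\Omega=0$, and so $\mathfrak p^{p+1}\Omega=0$.

Suppose $\Omega=U_1\oplus U_2$. Since $W$ is indecomposable, one summand satisfies $U_i=\mathfrak pU_i$. Then $U_i=\mathfrak p^{p+1}U_i=0$. So $\Omega$ is indecomposable.

Finally, a filtration of $\Omega$ with uniserial factors induces one on $W$. A uniserial $V$-module has rank at most one, while $W$ has rank $N+1$. So at least $N+1$ factors are needed. ∎
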